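\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\bar v}

\begin{document}

\title{Efficient Combinatorial Exchanges from Two Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without prior information, no truthful and budget-balanced mechanism approximates the optimal welfare of a two-sided market. D\"utting, Fusco, Lazos, Leonardi and Reiffenh\"auser showed that one sample per seller is enough when each seller controls one item. For sellers who control many items, the best dominant-strategy guarantee we know of is logarithmic and dates from 2014. This is so even for additive sellers and fully known priors.

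Our main result is a constant approximation for submodular sellers and subadditive buyers. It uses two samples from each seller and no information about the buyers. The mechanism is truthful in expectation, individually rational, and runs no deficit on any profile of reports.

As a consequence, two samples per agent give a constant approximation in every combinatorial exchange with submodular traders, where everyone may both buy and sell. We also show that submodularity cannot be relaxed to subadditivity: a logarithmic loss is then unavoidable, even with known priors and Bayesian incentives.
\end{abstract}

\section{Introduction}

The sellers in a two-sided market are often large. A publisher on an ad exchange owns many slots, and a broadcaster owns many licenses. What it costs such a seller to part with one item depends on which others she keeps.

A market designer would like individual rationality (IR), dominant-strategy incentive compatibility (DSIC), budget balance (BB) and high welfare. By the theorem of Myerson and Satterthwaite~\cite{MS83}, welfare can only be approximated. D\"utting et al.~\cite{DFLLR21} asked how much prior information an approximation requires. They proved that some is necessary. They also proved that one sample per seller gives a factor of $2$ when buyers are subadditive and each seller has one item. Their mechanism offers each seller her sample as a price, and then runs VCG on the buyers' values net of these prices.

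That result is also stated for additive sellers. The argument, however, treats each item as if it had its own owner. An owner of several items can steer the buyers from one item to another.

\begin{example}[Steering]\label{ex:steer}
A seller owns two items and values both at $0$. Their sampled prices are $1$ and $10$. A unit-demand buyer values them at $20$ and $25$. The mechanism of~\cite{DFLLR21} sells the first item, since $20-1>25-10$, and pays the seller $1$. If she declines the first price, it sells the second item and pays her $10$.
\end{example}

Blumrosen and Dobzinski~\cite{BD14} avoid steering by buying a seller's whole endowment or nothing. The endowment then becomes a public good that many buyers must finance together, and their approximation ratio is $O(\log m)$ for $m$ items. We ask whether a constant is possible, and how much must be known about the priors to obtain it.

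\subsection{A Constant Approximation with Limited Information}

Two samples per seller suffice.

\begin{theorem}[Two Samples; Section~\ref{sec:main}]\label{thm:main}
There is a mechanism for submodular sellers and subadditive buyers that uses two samples from each seller and no information about the buyers, is IR, DSIC and BB, and gives an $O(1)$-approximation to the optimal welfare.
\end{theorem}

As in the definitions of~\cite{DFLLR21}, utilities are expectations over the mechanism's coins. IR, DSIC and BB hold for every realization of the samples and every profile of reports, so they survive even if the samples come from the wrong distribution. The mechanism reads one number per item from the first sample and one number per seller from the second. By the impossibility theorem of~\cite{DFLLR21}, the samples cannot be dispensed with.

In a \emph{combinatorial exchange} every agent has an endowment and a valuation over all items, and may buy as well as sell.

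\begin{theorem}[Exchanges; Section~\ref{sec:exchange}]\label{thm:exchange}
For combinatorial exchanges with independent submodular valuations, there is an IR, DSIC and BB mechanism that uses two samples from each agent and gives an $O(1)$-approximation to the optimal welfare.
\end{theorem}

These are information-theoretic results. The mechanism solves exact optimization problems, it may discard items, and its constant is very large.

\subsection{Weighted VCG with Capped Payments}

VCG prevents steering by aligning each seller with the buyers, but it pays the sellers too much. If their costs enter the objective with a weight $a$, they receive only an $O(1/a)$ fraction of the buyers' value. A large weight, however, also blocks good trades. We use the first sample to find a weight at which the market is about to thin out. At that weight, reserve prices taken from the same sample raise more money than the sellers receive.

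The weight has to be learned from buyers who do not trade, and the estimate can be wrong. A single unexpected buyer with a huge value would then cause an unbounded deficit. We cannot simply exclude expensive sellers to prevent this. A seller's wish to be included would depend on the buyers' reports, and truthfulness would fail.

Our solution is to pay each seller in lottery tickets. A winning ticket sells her entire endowment at a price $t$ taken from the second sample. Tickets are worth having exactly when she values her endowment below $t$, whatever the buyers report. VCG remains truthful in this currency, and her payment can be capped at $t$. Errors in the estimate now cost a bounded amount. They are also rare unless some buyer is large, and a large buyer can be charged enough to cover them.

\subsection{A Barrier for Subadditive Sellers}

The mechanism of~\cite{BD14} allows subadditive sellers. For that class its logarithmic loss is necessary.

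\begin{theorem}[Lower Bound; Section~\ref{sec:lower}]\label{thm:lower}
With one subadditive seller and buyers who each want one item, every mechanism that is Bayesian incentive compatible, interim IR and BB in expectation has approximation ratio $\Omega(\log m)$, even if it knows the priors.
\end{theorem}

\subsection{Related Work}

The closest works are~\cite{DFLLR21} and~\cite{BD14}. The latter uses the median value of each endowment. It is universally truthful, and its ratio is logarithmic in the size of the largest endowment. Both papers subtract prices from the VCG objective, as we do. With known priors, Colini-Baldeschi et al.~\cite{CGKLRT17} give a $6$-approximation for XOS buyers. It is DSIC if sellers have one item or if both sides are additive, and only Bayesian incentive compatible for XOS buyers with additive sellers. Braun and Kesselheim~\cite{BK21} improve the constant in the DSIC cases.

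Samples have been studied further in bilateral trade~\cite{CW23,LRW23} and in one-sided combinatorial auctions~\cite{DKLRS24,RS26}. Another line of work approximates the gains from trade, in bilateral trade~\cite{LQRW26}, matching markets~\cite{BRTW26} and multidimensional markets~\cite{BCWWX26}. Those mechanisms use the priors of both sides, and the multidimensional one is Bayesian incentive compatible.

Several of our tools are standard. These are weighted VCG~\cite{Roberts79}, learning parameters from a random group of bidders~\cite{GHKSW06}, and concentration of self-bounding set functions~\cite{BLM00,Vondrak10}. Our smoothing of subadditive valuations follows Owen's formula for the Shapley value~\cite{Owen72}. Probability has served as a currency in bargaining~\cite{RM79} and, together with discarding goods, in fair division~\cite{CGG13}. Theorem~\ref{thm:lower} adapts known arguments about public goods~\cite{MP90,DMRS18}.

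\section{Model and Definitions}

\paragraph{Two-Sided Markets.}
There are buyers $\cB$, sellers $\cS$, and a set $M$ of $m$ items, partitioned into endowments $E_s$ for $s\in\cS$. All valuations are monotone and vanish on the empty set. Buyer $b$ has a subadditive valuation $v_b$ on $2^M$. Seller $s$ has a submodular valuation $v_s$ on $2^{E_s}$. The buyers' valuations are arbitrary. The sellers' valuations are drawn independently from unknown distributions $F_s$.

An outcome gives each buyer a set $S_b$ and leaves each seller a set $K_s\subseteq E_s$. These sets are disjoint, and all other items are discarded. The welfare is $\sum_b v_b(S_b)+\sum_s v_s(K_s)$.

The \emph{cost} to $s$ of giving up $Y\subseteq E_s$ is $d_s(Y)=v_s(E_s)-v_s(E_s\setminus Y)$. This function is monotone and supermodular. Fix an order of the items, and let $c_e$ be the marginal value of item $e$ to its owner, given her earlier items. We write $c(Y)=\sum_{e\in Y}c_e$. Submodularity gives
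\begin{equation}\label{eq:marginal}
c(E_s)=v_s(E_s)\qquad\text{and}\qquad d_s(Y)\le c(Y)\quad\text{for all }Y\subseteq E_s .
\end{equation}

\paragraph{Mechanisms.}
A mechanism receives the reported valuations and two independent samples $v'_s,v''_s\sim F_s$ for each seller. It returns a random outcome and payments. We write $c'$ for the vector of marginal values of the samples $v'_s$.

\paragraph{Utilities.}
Agents are risk neutral. A buyer's utility is her value minus her payment. A seller's utility is her payment minus the cost of what she gives up.

\paragraph{Goals.}
The first three conditions must hold for all samples and all reports, in expectation over the mechanism's coins only.
\begin{enumerate}
\item \textbf{Individual Rationality.} A truthful agent has nonnegative utility.
\item \textbf{Incentive Compatibility.} A truthful report maximizes an agent's utility.
\item \textbf{Budget Balance.} The \emph{profit}, meaning the buyers' payments minus the payments to sellers, is nonnegative.
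\item \textbf{Efficiency.} For all buyer valuations, the expected welfare is at least $1/\alpha$ times the expected optimal welfare. Here the expectations include the sellers' valuations and samples.
\end{enumerate}

\paragraph{Remark.}
Each payment may be replaced by its expectation over the coins. Utilities do not change, and the budget is then balanced with certainty.

\section{Weighted VCG with Capped Payments}\label{sec:round}

This section describes our building block, which we call a \emph{round}. Here $v_b$ and $v_s$ denote reported valuations unless we say otherwise.

\subsection{Smoothed Valuations}

With subadditive buyers, the marginal contributions of the sellers can add up to far more than the total value. Random deletion removes this problem. For $r\in[0,1]$, let $R_r$ contain each endowment independently with probability $r$, and define
\[
\bv_b(S)=\int_0^1\E\big[v_b(S\cap R_r)\big]\,dr .
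\]
We use the following standard fact~\cite{Feige09}. If each endowment is kept independently with probability at least $1/k$, for an integer $k$, then a monotone subadditive function keeps at least a $1/k$ fraction of its value in expectation. To see this, split the sellers at random into $k$ parts.

\begin{lemma}\label{lem:smooth}
For every buyer $b$ and set $S$:
\begin{enumerate}
\item[(a)] $v_b(S)/4\le\bv_b(S)\le v_b(S)$;
\item[(b)] $\sum_s\big(\bv_b(S)-\bv_b(S\setminus E_s)\big)\le 3\bv_b(S)$;
\item[(c)] deleting each endowment from $S$ independently, with probability at most $\delta$, lowers $\bv_b$ by at most $4\delta\,\bv_b(S)$ in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(r)=\E[v_b(S\cap R_r)]$. It is nondecreasing, with $g(1)=v_b(S)$ and $g(1/2)\ge v_b(S)/2$. This gives (a). The sum in (b) equals $\int_0^1 rg'(r)\,dr=v_b(S)-\bv_b(S)$, so (b) follows from (a). In (c), the expected remaining value is at least
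\[
\int_0^1 g((1-\delta)r)\,dr\ \ge\ \int_0^{1-\delta}g(r)\,dr\ \ge\ \bv_b(S)-\delta v_b(S),
\]
and we apply (a) again.
\end{proof}

\subsection{A Round}

For each seller, draw $\xi_s\ge1$ with $\Prb(\xi_s>y)=y^{-2}$ and draw $\zeta_s$ uniformly from $[0,1]$, all independently. Her \emph{buyout price} is $t_s=\xi_s\,v''_s(E_s)$, and we put $T=\sum_s t_s$. Seller $s$ is \emph{active} if
\[
\max\{v_s(E_s),\,v'_s(E_s)\}\le t_s .
\]
Only the items of active sellers are traded, and every allocation below uses only these items. For an active seller put
\[
w_s=1-\frac{v_s(E_s)}{t_s},\qquad z_s=\zeta_sw_s,
\]
with the convention $0/0=0$. For any fixed reports, $z_s=0$ has probability zero, and we ignore this event. The \emph{scaled cost} of a set $X$ is
\[
\kappa(X)=\sum_{s\text{ active}}\frac{d_s(X\cap E_s)}{z_s}.
\]
It is monotone and supermodular.

A round has four parameters: a set $B$ of buyers, a weight $a\ge36$, nonnegative reserve prices $\rho$ on the items, and a fixed cost $\varphi\ge0$. It may also be \emph{exclusive}, meaning that at most one buyer is served. These choices may depend only on the samples, the buyout prices, the set of active sellers, the reports of buyers outside $B$, and fresh coins.

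Write $q(X)=a\kappa(X)+\rho(X)$. The round selects an allocation $(S_b)_{b\in B}$, with union $X$, that maximizes
\begin{equation}\label{eq:objective}
\sum_{b\in B}\bv_b(S_b)-q(X)-\varphi\cdot\one[X\ne\emptyset].
\end{equation}
Its \emph{surplus} $\Phi$ is the maximum of $\sum_b\bv_b(S_b)-q(X)$. We break ties toward the empty allocation, so the round \emph{trades} exactly when $\Phi>\varphi$.

\paragraph{The sellers' side.}
Fix an active seller $s$. For $Y\subseteq E_s$, let $O_s(Y)$ be the maximum of \eqref{eq:objective} over allocations with $X\cap E_s=Y$, leaving out her own term $a\,d_s(Y)/z_s$. Put
\[
P_s(Y)=\frac{O_s(Y)-O_s(\emptyset)}{a}.
\]
The selected set $X_s=X\cap E_s$ maximizes $z_sP_s(Y)-d_s(Y)$. In particular $P_s(X_s)\ge0$.

Call a set $Y$ with $P_s(Y)\ge0$ \emph{small} if $\zeta_sP_s(Y)\le t_s$, and \emph{large} otherwise. A \emph{contract} consists of a small set $Y$ and, optionally, a large set $Y'$. It is a lottery with four equally likely cases:
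\begin{enumerate}
\item She gives up $Y$ and is not paid.
\item With probability $\zeta_sP_s(Y)/t_s$, she sells all of $E_s$ for $t_s$.
\item If there is a $Y'$, she sells all of $E_s$ for $t_s$.
\item If there is a $Y'$, then with probability $t_s/(\zeta_sP_s(Y'))$ she gives up $Y'$ and is not paid.
\end{enumerate}
In all remaining events she keeps her items. Her expected utility is
\begin{equation}\label{eq:contract}
\frac14\Big(z_sP_s(Y)-d_s(Y)\Big)+\frac14\cdot\frac{t_s}{\zeta_sP_s(Y')}\Big(z_sP_s(Y')-d_s(Y')\Big),
\end{equation}
where the second term is absent if there is no $Y'$.

The round assigns her a contract that maximizes \eqref{eq:contract}. It takes $Y=X_s$ whenever $X_s$ is small. It includes a $Y'$ whenever some large set satisfies $z_sP_s(Y')\ge d_s(Y')$, which is true whenever $X_s$ is large. She therefore gives up all of $X_s$ in case~1 or in case~3. We couple the sellers' lotteries so that these cases occur together, in a \emph{delivery event} of probability $1/4$.

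\paragraph{The buyers' side.}
In the delivery event we draw $r$ uniformly from $[0,1]$, draw $R_r$, and give each buyer $S_b\cap R_r$. Otherwise the buyers get nothing. Buyer $b$ thus has expected value $\bv_b(S_b)/4$. She pays $\pi_b/4$, where $\pi_b$ is her VCG payment. That is, $\bv_b(S_b)-\pi_b$ is the amount by which the maximum of \eqref{eq:objective} falls when $S_b$ is forced to be empty. Items that are given up but not delivered are discarded.

\subsection{Analysis of a Round}

\begin{lemma}\label{lem:truthful}
A round is IR and DSIC.
\end{lemma}
\begin{proof}
Buyers outside $B$ receive and pay nothing. A buyer in $B$ cannot influence the parameters. Her utility is a quarter of her VCG utility for the valuation $\bv_b$.

Now fix a seller $s$, the other reports, and all coins except the final lotteries. If $v'_s(E_s)>t_s$, her report has no effect on her. Otherwise, all reports that make her active lead to the same parameters and the same function $P_s$. Any report therefore gives her either nothing or one contract from a fixed list.

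Suppose her true value for $E_s$ is at most $t_s$. Then the truth gives her the best contract. Its utility is nonnegative, because $Y=\emptyset$ is allowed. Suppose instead that her true value exceeds $t_s$. She is paid only when she sells all of $E_s$ for $t_s$, so no contract gives her positive utility. The truth makes her inactive, with utility zero.
\end{proof}

Define the \emph{balance} $\beta$ of a round to be $0$ if it does not trade. If it trades, put
\begin{equation}\label{eq:balance}
\beta=\tfrac12\rho(X)+\varphi\cdot\one[\text{the round is exclusive}]-\min\{9\Phi/a,\ 3T\}.
\end{equation}

\begin{lemma}\label{lem:balance}
The expected profit of a round is at least $\E[\beta]/4$.
\end{lemma}
\begin{proof}
\emph{Payments by buyers.} Removing $b$ from the selected allocation shows that $\pi_b\ge q(X)-q(X\setminus S_b)$. Since $q$ is supermodular, $\sum_b\pi_b\ge q(X)$. In an exclusive round that trades, the winner has $\pi_b\ge q(X)+\varphi$.

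\emph{Payments to one seller.} Fix everything except $\zeta=\zeta_s$ and the final lotteries, and drop the subscript $s$. The function $P$ does not depend on $\zeta$. Let $P^*(\zeta)=P(X_s)$. We claim that her expected payment is at most $\frac34\int_0^1\min\{P^*,t\}\,d\zeta$.

For a given $\zeta$, her payment has expectation $\frac14\big(\zeta P(Y)+t\cdot\one[Y'\text{ is included}]\big)$. If $X_s$ is small, then $\zeta P(Y)=\zeta P^*\le\min\{P^*,t\}$. If $X_s$ is large, then $P^*>t$, and both terms in the parentheses are at most $\min\{P^*,t\}$. It remains to consider the set $Z$ of those $\zeta$ for which $X_s$ is small and yet a $Y'$ is included. We must show that its measure satisfies $t|Z|\le\int_0^1\min\{P^*,t\}\,d\zeta$.

The function $G(\zeta)=\max_Y\big(\zeta wP(Y)-d(Y)\big)$ is convex, with $G(0)=0$ and subgradient $wP^*(\zeta)$. Hence $P^*$ is nondecreasing. Take $\zeta_0<\zeta_1$ in $Z$, and let $Y'$ be the large set included at $\zeta_0$. Then
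\[
w\int_0^{\zeta_1}P^*\,d\zeta=G(\zeta_1)\ \ge\ (\zeta_1-\zeta_0)\,wP(Y')\ \ge\ (\zeta_1-\zeta_0)\,\frac{wt}{\zeta_0}.
\]
Since $\zeta_1P^*(\zeta_1)\le t$, we have $\min\{P^*,t\}\ge\zeta_1P^*$ on $[0,\zeta_1]$. So $\int_0^1\min\{P^*,t\}\,d\zeta\ge(\zeta_1-\zeta_0)t$, and the claim follows.

\emph{Payments to all sellers.} By the claim, their expectation is at most $\frac34\E[\min\{\sum_sP_s(X_s),T\}]$. The sum is zero if there is no trade. Otherwise, removing $E_s$ from the selected allocation gives
\[
aP_s(X_s)\le\sum_b\big(\bv_b(S_b)-\bv_b(S_b\setminus E_s)\big).
\]
By Lemma~\ref{lem:smooth}(b) and $a\ge36$,
\[
3\sum_sP_s(X_s)\ \le\ \frac9a\sum_b\bv_b(S_b)\ =\ \frac9a\big(\Phi+q(X)\big)\ \le\ \frac{9\Phi}{a}+\frac{q(X)}4 .
\]
Subtracting from the buyers' payments and using $q(X)\ge\rho(X)$ proves the lemma.
\end{proof}

\section{Constant Approximation for Submodular Sellers}\label{sec:main}

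\subsection{The Two-Sample Mechanism}

Let $x_j=2^{20+j}$ for $j\ge0$, and let $a_0=x_0^8$. The mechanism draws the $\xi_s$ and $\zeta_s$ and determines the active sellers. It then does one of three things, each with probability $1/3$.

\paragraph{No trade.} Every seller keeps her endowment.

\paragraph{Fee round.} Run an exclusive round on all buyers, with weight $a_0$, no reserve prices, and a fixed cost drawn uniformly from $[0,12T]$.

\paragraph{Main round.}
\begin{enumerate}
\item Put each buyer independently and uniformly into one of three groups $G_0,G_1,G_2$.
\item Let $H(B)$ be the maximum of $\sum_{b\in B}\bv_b(S_b)$ over allocations. Set $\theta=H(G_0)/16$. If $\theta=0$ or $\theta<2T$, stop.
\item For a vector $p$ of item prices, let $\hat p_e=p_e+\theta/(x_0^{12}m)$, and let
\[
\Psi_j(B,p)=\max\Big\{\sum_{b\in B}\bv_b(S_b)-x_j^{12}\,\hat p(X)\Big\},
\]
where the maximum is over allocations and $X=\bigcup_bS_b$. The \emph{level} $\ell(B,p)$ is the largest $\ell\ge-1$ such that
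\[
\Psi_j(B,p)\ge\theta\,(1+10/x_j)\qquad\text{for all }0\le j\le\ell .
\]
It is finite because $\hat p>0$. Set $j=\ell(G_1,c')$, and stop if $j=-1$.
\item Let $N_j=12+13\log_2x_j$. For each \emph{step} $i\in\{0,\dots,N_j\}$, define
\[
\rho_{j,i}=\frac{2^i}{x_j}\,\hat c',\qquad
\varphi_{j,i}=\theta\Big(1+\frac{7-i/N_j}{x_j}\Big).
\]
With probability $1/2$ take $i=0$. Otherwise draw $i$ uniformly from $\{0,\dots,N_j-1\}$.
\item Run a round on $G_2$ with weight $x_j^8$, reserve prices $\rho_{j,i}$ and fixed cost $\varphi_{j,i}$.
\end{enumerate}

The step $N_j$ is used only in the analysis. Its reserve prices are $x_{j+1}^{12}\hat c'$. In both rounds the parameters depend only on what Section~\ref{sec:round} allows, so the mechanism is IR and DSIC by Lemma~\ref{lem:truthful}.

\subsection{Budget Balance}

Throughout this subsection we fix the reports, the samples, and all $\xi_s$ and $\zeta_s$. This fixes $\kappa$ and $T$. Let
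\[
V=\max_b\max_S\big(\bv_b(S)-a_0\kappa(S)\big)
\]
be the surplus of the fee round. If $T=0$, no seller is paid. If $V=0$, neither round trades. In both cases the balances are nonnegative, so we assume $T,V>0$.

\begin{lemma}\label{lem:fee}
The expected balance of the fee round is at least $V^2/(48T)$ if $V\le12T$, and at least $3T$ otherwise.
\end{lemma}
\begin{proof}
The round trades when $\varphi<V$, and then $\beta\ge\varphi-\min\{V/4,3T\}$. If $V\le12T$, the expectation is at least $\frac{V}{12T}\big(\frac V2-\frac V4\big)$. Otherwise it is at least $6T-3T$.
\end{proof}

The next lemma shows that the same quantity $V$ controls the sampling error. We use an inequality of Boucheron, Lugosi and Massart~\cite{BLM00}. Let $Z\ge0$ be a function of independent variables. Suppose there are functions $Z_i$, not depending on the $i$th variable, with $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$. Then for all $u>0$,
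\[
\Prb(|Z-\E Z|\ge u)\le2\exp\Big(-\frac{u^2}{2\E Z+2u/3}\Big).
\]

\begin{lemma}\label{lem:conc}
Fix a weight $a\ge a_0$ and reserve prices. Let $f(B)$ be the surplus of the non-exclusive round on $B$, and suppose $f(\cB)\le K$. If $G$ contains each buyer independently, then for all $u>0$,
\[
\Prb\big(|f(G)-\E f(G)|\ge u\big)\le\frac{18K^2V^2}{u^4}.
\]
If each buyer is included with probability $1/3$, then also $\E f(G)\ge f(\cB)/3$.
\end{lemma}
\begin{proof}
Take an allocation attaining $f(B)$, and order the buyers. Let $f_b$ be $\bv_b(S_b)$ minus the increase in $q$ caused by adding $S_b$ to the earlier buyers' sets. Then $\sum_{b\in B}f_b=f(B)$. Supermodularity of $q$ gives
\[
f_b\le\bv_b(S_b)-q(S_b)\le V
\qquad\text{and}\qquad
f(B')\ge\sum_{b\in B'}f_b\quad\text{for all }B'\subseteq B .
\]
Taking $B=\cB$ proves the last claim. Taking $B'=B\setminus\{b\}$ gives $0\le f(B)-f(B\setminus\{b\})\le f_b$, so the inequality above applies to $f(G)/V$. For $u\le K$ it bounds the probability by $2\exp(-u^2/(3KV))$, and we use $e^{-y}\le y^{-2}$. For $u>K$ the probability is zero.
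\end{proof}

\begin{lemma}\label{lem:bb}
The expected balances of the fee round and the main round have a nonnegative sum.
\end{lemma}
\begin{proof}
The balance of the main round is never below $-3T$. By Lemma~\ref{lem:fee}, it is enough to show that its expectation is at least $-V^2/(48T)$.

Let $f(B)$ be the surplus on $B$ with weight $a_0$ and no reserve prices, and put $U=f(\cB)$. Let $\Phi_{j,i}(B)$ be the surplus on $B$ with weight $x_j^8$ and reserve prices $\rho_{j,i}$. Then $\Phi_{j,i}(B)\le U$. We consider partitions in which the mechanism does not stop, so $\theta\ge2T$, and we distinguish three cases.

\paragraph{Case 1: $U>x_0\theta$.}
Here $U\ge x_0T$, and $f(G_0)\le H(G_0)=16\theta<U/6$. Since $\E f(G_0)\ge U/3$, Lemma~\ref{lem:conc} bounds the probability of this case by $18\cdot6^4\,V^2/(x_0T)^2$. The loss is at most $3T$, so the expected loss is at most $V^2/(1000T)$.

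\paragraph{Case 2: $U\le x_0\theta$, and at the chosen level $j$ we have $\Phi_{j,N_j}(G_2)-\Phi_{j,N_j}(G_1)>\theta/x_j$.}
Condition on $G_0$, which fixes $\theta$ and all the functions $\Phi_{j,i}$. The groups $G_1$ and $G_2$ now have the same distribution, and each contains the remaining buyers independently. For a fixed $j$, the stated gap requires one of them to deviate from the common mean by $\theta/(2x_j)$. By Lemma~\ref{lem:conc}, this has probability at most
\[
2\cdot\frac{18(x_0\theta)^2V^2}{(\theta/2x_j)^4}\ \le\ \frac{576\,x_j^6V^2}{\theta^2}.
\]
The loss at level $j$ is at most $9U/x_j^8\le9\theta/x_j^7$. Summing over $j$, the expected loss is at most
\[
\frac{5184\,V^2}{\theta}\sum_{j\ge0}\frac1{x_j}\ \le\ \frac{5184\,V^2}{x_0T}\ \le\ \frac{V^2}{200T}.
\]

\paragraph{Case 3: neither of the above.}
We show that the balance is nonnegative on average over the step. Let $j$ be the chosen level, and drop the subscript $j$. By the definition of the level,
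\[
\Phi_N(G_1)\ \le\ \Psi_{j+1}(G_1,c')\ <\ \theta(1+5/x).
\]
As we are not in Case~2, $\Phi_N(G_2)\le\theta(1+6/x)=\varphi_N$. So there would be no trade at step $N$.

If no step trades, the balance is zero. Otherwise let $i<N$ be the last step that trades, and let $X$ be the set it allocates. The next step doubles the reserve prices, so $\Phi_{i+1}(G_2)\ge\Phi_i(G_2)-\rho_i(X)$. Therefore
\[
\rho_i(X)\ \ge\ \Phi_i(G_2)-\Phi_{i+1}(G_2)\ >\ \varphi_i-\varphi_{i+1}\ =\ \frac{\theta}{xN}.
\]
Step $i$ has probability at least $1/(2N)$, and the loss at every step is at most $9\theta/x^7$. The average balance is thus at least
\[
\frac{\theta}{4xN^2}-\frac{9\theta}{x^7}\ \ge\ 0 .
\]
The three cases together lose at most $\big(\frac1{1000}+\frac1{200}\big)V^2/T\le V^2/(48T)$.
\end{proof}

\subsection{Welfare}

Now fix the buyers' valuations and let everything else be random. Let $W$ be the maximum of $\sum_bv_b(S_b)$ when all items of $M$ may be allocated. Let $\tau=\sum_s\E[v_s(E_s)]$, which we may assume is finite. We record three facts.

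First, $\E[\xi_s]=2$, so $\E[T]=2\tau$.

Second, the sellers are active independently, each with probability at least $1/3$. Indeed, $v''_s(E_s)$ is a largest of three independent and identically distributed numbers with at least that probability.

Third, condition on all $v_s$, all $v'_s$ and the active set. The $z_s$ of the active sellers are then independent, and
\begin{equation}\label{eq:ztail}
\Prb(z_s<\varepsilon)\le3\sqrt\varepsilon .
\end{equation}
To see this, condition on $v''_s$ as well. If $v''_s(E_s)=0$, then $w_s=1$. Otherwise let $y$ be the largest of $v_s(E_s)$, $v'_s(E_s)$ and $v''_s(E_s)$. Given that $s$ is active, $t_s/y$ has the law of $\xi_s$. Hence $\Prb(w_s<\sqrt\varepsilon)\le1-(1-\sqrt\varepsilon)^2\le2\sqrt\varepsilon$ for $\varepsilon\le1$. Adding $\Prb(\zeta_s<\sqrt\varepsilon)$ gives \eqref{eq:ztail}.

Let $\eta=10^{-5}$, and let $\delta>0$ be a sufficiently small absolute constant.

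\begin{lemma}\label{lem:large}
Suppose $\tau\le\delta W$ and some buyer has $v_b(M)\ge\eta W$. Then the fee round has expected welfare $\Omega(W)$.
\end{lemma}
\begin{proof}
By \eqref{eq:ztail}, each seller is active with $z_s\ge1/400$ with probability at least $1/4$, independently. The endowments of these sellers have scaled cost at most $400T$. Their expected smoothed value to $b$ is at least $v_b(M)/16$. So $\E[V]\ge\eta W/16-800a_0\tau$. The round trades whenever $V>12T$, so the buyers' expected value is at least $\E[V-12T]/4$. This is $\Omega(W)$ for small enough $\delta$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose $\tau\le\delta W$ and every buyer has $v_b(M)<\eta W$. Then the main round has expected welfare $\Omega(W)$.
\end{lemma}
\begin{proof}
\emph{A good event.} Let $H=H(\cB)$, which depends only on the active set. Subadditivity and Lemma~\ref{lem:smooth}(a) give $\E[H]\ge W/12$. Since $H\le W$, we have $\Prb(H\ge W/24)\ge1/24$.

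Condition on such an active set, and fix an allocation attaining $H$. Each group's share of its value has mean $H/3$ and variance at most $\eta WH\le24\eta H^2$. By Chebyshev's inequality, all three shares are at least $H/4$ with probability at least $1/2$. In that case $\theta\ge H/64\ge W/1536$. By Markov's inequality, $\Prb(x_0^{12}T>W/1536)\le1/1200$ for small enough $\delta$. Hence the event
\[
\mathcal E=\big\{H\ge W/24,\quad H(G_k)\ge H/4\text{ for }k=0,1,2,\quad x_0^{12}T\le\theta\big\}
\]
has probability at least $1/48-1/1200=1/50$.

On $\mathcal E$, equation \eqref{eq:marginal} shows that $\hat c'$ sums to at most $2\theta/x_0^{12}$ over the active items. Also $H(G_1)\ge H/4\ge4\theta$. So $\Psi_0(G_1,c')\ge2\theta$, and the mechanism does not stop.

\emph{The true sellers reach the sampled level.} Exchange $v_s$ with $v'_s$ for every seller, and exchange $G_1$ with $G_2$. This preserves the joint distribution, the active set, $T$, $\theta$ and $\mathcal E$. It swaps $\ell(G_1,c')$ with $\ell(G_2,c)$. So with probability at least $1/100$, the event $\mathcal E$ occurs and $\ell(G_2,c)\ge\ell(G_1,c')$. At the chosen level $j$ we then have
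\begin{equation}\label{eq:reach}
\Psi_j(G_2,c)\ge\theta(1+10/x_j).
\end{equation}

\emph{Removing sellers with small $z_s$.} For every $j$, fix an allocation attaining $\Psi_j(G_2,c)$. We choose it as a function of the $v_s$, the active set and the partition. Delete from it the items of sellers with $z_s<x_j^{-4}$, and let $D_j$ be the smoothed value lost. By \eqref{eq:ztail} and Lemma~\ref{lem:smooth}(c), the conditional expectation of $D_j$ is at most $12H/x_j^2$. Therefore
\[
\Prb\Big(D_j>\frac{H}{64x_j}\text{ for some }j\Big)\ \le\ \sum_{j\ge0}\frac{768}{x_j}\ <\ \frac1{200}.
\]
So with probability at least $1/200$, the event $\mathcal E$ occurs, and at the chosen level both \eqref{eq:reach} and $D_j\le\theta/x_j$ hold.

Consider such a realization, and let $X$ be the set allocated after the deletion. By \eqref{eq:marginal}, $x_j^8\kappa(X)\le x_j^{12}c(X)$. Moreover $\rho_{j,0}(X)\le\theta/x_j$. The surplus at step $0$ is thus at least
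\[
\Psi_j(G_2,c)-D_j-\theta/x_j\ \ge\ \theta(1+8/x_j)\ >\ \varphi_{j,0}.
\]
Step $0$ is chosen with probability at least $1/2$. The round then trades, and the buyers' expected value is at least $\theta/4=\Omega(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mechanism is IR and DSIC by Lemma~\ref{lem:truthful}. The two rounds are equally likely, so it is BB by Lemmas~\ref{lem:balance} and~\ref{lem:bb}. The expected optimal welfare is at most $W+\tau$. If $\tau>\delta W$, the no-trade outcome alone contributes $\tau/3=\Omega(W+\tau)$. Otherwise Lemma~\ref{lem:large} or Lemma~\ref{lem:small} gives welfare $\Omega(W)=\Omega(W+\tau)$.
\end{proof}

\subsection{Combinatorial Exchanges}\label{sec:exchange}

Here agent $i$ owns $E_i$ and has a submodular valuation $v_i$ on $2^M$. Her utility is measured relative to keeping $E_i$. We assign roles at random, as in~\cite{BD14}.

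\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Make each agent a buyer or a seller by a fair coin. A seller's valuation is $v_i$ restricted to $E_i$. A buyer keeps $E_i$ and values a set $S$ of the sellers' items at $v_i(S\mid E_i)=v_i(S\cup E_i)-v_i(E_i)$, which is submodular. Run the mechanism of Theorem~\ref{thm:main}, and let $\alpha$ be its ratio. The properties IR, DSIC and BB hold for each choice of roles.

Let $(O_i)_i$ be an optimal allocation of the exchange. Its welfare is at most $\sum_iv_i(E_i)+\sum_iv_i(O_i\mid E_i)$. The endowments kept by buyers contribute half of the first sum in expectation. Agent $i$ is a buyer with probability $1/2$, and each other endowment is for sale independently with probability $1/2$. So the optimum of the two-sided market is at least a quarter of the second sum in expectation. The buyers' valuations are independent of the sellers', so Theorem~\ref{thm:main} applies for each realization of them. The overall ratio is at most $4\alpha$.
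\end{proof}

\section{Impossibility for Subadditive Sellers}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=8^k$. A single seller owns all items. She values $M$ at $8m$ and every other nonempty set at $4m$. This valuation is subadditive, and giving up anything costs her at least $4m$. There are $m$ buyers, each interested in a different item. Their values are independent. Each is $2^i$ with probability $2^{-i}$, for $1\le i\le k$, and $0$ otherwise. The expected optimal welfare is at least $mk$.

Let $A$ be the event that the seller gives up some item, and let $\gamma=\Prb(A)$. By IR, her expected payment is at least $4m\gamma$.

Let $y_{b,i}$ be the probability that buyer $b$ gets her item when her value is $2^i$, and let $y_{b,0}$ correspond to value $0$. By incentive compatibility, $y_{b,i}$ is nondecreasing in $i$, and her interim payment rises by at most $2^i(y_{b,i}-y_{b,i-1})$ between consecutive values. By IR it is at most $0$ at value $0$. Her value is at least $2^i$ with probability at most $2^{1-i}$. So her expected payment is at most $2y_{b,k}$.

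Let $Z$ be the number of buyers with value $2^k$. It has mean $4^k$ and standard deviation at most $2^k$. Hence
\[
\sum_by_{b,k}\ \le\ 2^k\,\E[\one_AZ]\ \le\ 2^k\big(4^k\gamma+2^k\big)\ =\ m\gamma+4^k .
\]
Budget balance now gives $4m\gamma\le2m\gamma+2\cdot4^k$, that is, $\gamma\le2^{-k}$. The expected welfare is at most $8m+\gamma\,m2^k\le9m$. The ratio is therefore at least $k/9=\Omega(\log m)$.
\end{proof}

\section{Conclusion and Further Directions}

A constant fraction of the optimal welfare can be obtained with very little prior information, even when sellers own many items and have non-additive costs. For submodular sellers, the number of samples needed is either one or two. We do not know which. Our proof uses the second sample to make the active set symmetric in the true valuation and the first sample.

XOS sellers lie between Theorems~\ref{thm:main} and~\ref{thm:lower}, and we leave them open. Their costs need not be supermodular, which our budget analysis requires. It would also be valuable to find a small constant, an efficient implementation for natural classes of valuations, or a mechanism that never discards items.

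\end{document}
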